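\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ad}{\mathrm{Ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Joint moments of $L$-functions and Painlev\'e III$'$]{Joint moments of $\GL(n)$ $L$-functions in terms of Painlev\'e functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Hughes's conjecture on the joint moments of Hardy's function and its derivative for a family of $L$-functions over $\Q$, assuming the Riemann hypothesis for that family. The family consists of cusp forms on $\GL(n)$ of large prime level, with $n$ fixed. The result covers every positive integer $k<n$ and every real $h$ with $-\frac12<h<k+\frac12$. It comes from a limit theorem: under the weight $Z^{2k}$, the normalised logarithmic derivative of $Z$ converges in law, and the limiting characteristic function is the Painlev\'e III$'$ $\tau$-function known from the CUE. We also obtain the Hughes--Keating--O'Connell moments of the derivative at the zeros. The main tools are an exact trace identity, which admits twists of any length on one side, and a convexity argument based on the functional equation.
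\end{abstract}
\maketitle

\section{Introduction}

Let $U$ be a Haar-distributed $N\times N$ unitary matrix, and let $V_U(\theta)$ be $\det(I-e^{-i\theta}U)$ multiplied by the phase that makes it real. Extending the work of Keating and Snaith \cite{KS}, Hughes \cite{Hughes} conjectured that
\begin{equation}\label{cue}
\int|V_U(0)|^{2k-2h}|V_U'(0)|^{2h}\,dU\sim F(h,k)N^{k^2+2h},
\end{equation}
and that the same coefficient governs Hardy's function:
\begin{equation}\label{hughes}
\frac1T\int_0^T|Z(t)|^{2k-2h}|Z'(t)|^{2h}\,dt\sim a(k)F(h,k)(\log T)^{k^2+2h}.
\end{equation}
Here $a(k)$ is an Euler product and $-\frac12<h<k+\frac12$.

The random matrix statement is now well understood. For an integer $k$ put
\begin{equation}\label{tau}
\tau_k(u):=(-1)^{k(k-1)/2}e^{-u/2}u^{-k^2/2}\det\big[I_{i+j+1}(2\sqrt u)\big]_{i,j=0}^{k-1}.
\end{equation}
The determinant appears in \cite{CRS}. By \cite{FW}, the function $\xi=u\tau_k'/\tau_k$ solves the $\sigma$-Painlev\'e III$'$ equation
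\[
(u\xi'')^2=-4u(\xi')^3+(4k^2+4\xi)(\xi')^2+u\xi'-\xi .
\]
Basor, Bleher, Buckingham, Grava, Its, Its and Keating \cite{BBB} showed that $F(h,k)=(-1)^h\tau_k^{(2h)}(0)$ for integer $h$. Real exponents were treated next.

\medskip
\noindent{\bf Previous result} (Assiotis, Keating and Warren \cite{AKW}; Assiotis, Bedert, Gunes and Soor \cite{ABGS}). {\it Let $k\ge1$ be an integer. Under the weight $|V_U(0)|^{2k}$, the variable $V_U'(0)/(NV_U(0))$ converges in law to a random variable $Y_k$ with characteristic function $\tau_k(|u|)/\tau_k(0)$. For $0\le h<k+\frac12$, formula \eqref{cue} holds with
\begin{equation}\label{F}
F(h,k)=\tau_k(0)\,\mathbf E|Y_k|^{2h},\qquad \tau_k(0)=\frac{G(k+1)^2}{G(2k+1)},
\end{equation}
where $G$ is the Barnes function.}
\medskip

As in \cite{ABGS}, we use \eqref{F} to define $F(h,k)$ for $-\frac12<h<0$ as well. Further progress on the matrix side is in \cite{BW,Snape}.

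The arithmetic statement \eqref{hughes} was the reason for studying these moments, and much less is known about it. It has been proved for integer $h$ and $k\le2$; see \cite{Conrey}. The only published case with $k\ge1$ and non-integer $h$ that we know of is $(h,k)=(\frac12,1)$, due to Conrey and Ghosh \cite{CG} under the Riemann hypothesis. Away from the critical line, general exponents are treated in \cite{NW}. Integer values of $h$ test only the first few Taylor coefficients of $\tau_k$. To show that the Painlev\'e function itself describes $L$-functions, one needs all real $h$.

We do this for every positive integer $k$, in a natural family of fixed degree $n>k$.

\subsection{Results}
Fix $n\ge3$ and a supercuspidal representation of $\GL_n(\Q_2)$ with trivial central character and conductor $2^a$. Let $q$ be a large prime, let $\chi$ be any even non-principal character modulo $q$, and let $\omega$ be the associated idele class character. Choose an unramified twist $\pi_2^\chi$ of the supercuspidal with central character $\omega_2$. Let $\mathcal F_q$ be the set of cuspidal representations $\pi$ of $\GL_n(\A_\Q)$ with central character $\omega$ and conductor $2^aq$, such that $\pi_\infty$ is spherical and $\pi_2\cong\pi_2^\chi$. The condition at $2$ serves only to exclude Eisenstein series. From now on
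\[
N:=\log(2^aq).
\]

Write $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and
\[
L_\infty(s)=\prod_{j=1}^n\Gamma_\R(s+\nu_j),\qquad \Lambda(s)=L_\infty(s)L(s,\pi),\qquad \Xi(s)=e^{N(s-1/2)/2}\Lambda(s).
\]
The functional equation reads $\Xi(s)=\epsilon_\pi\overline{\Xi(1-\bar s)}$. Hardy's function
\[
Z(t)=\epsilon_\pi^{-1/2}\,\Xi(\tfrac12+it)/|L_\infty(\tfrac12+it)|
\]
is real, and $|Z(t)|=|L(\frac12+it,\pi)|$. By \cite{LRS}, the parameter $\nu=\nu_\pi$ lies in the set $\mathcal U$ of multisets with $\sum\nu_j=0$, $\{-\bar\nu_j\}=\{\nu_j\}$ and $|\Re\nu_j|\le\frac12-\frac1{n^2+1}$.

Fix a continuous, compactly supported $\Phi\ge0$ on $\mathcal U\times\R$ that is positive at some point with $\nu$ purely imaginary. We use the harmonic average
\[
\langle X\rangle:=\frac1{\mathcal N}\sum_{\pi\in\mathcal F_q}\frac1{L(1,\pi,\Ad)}\int_\R X(\pi,t)\,\Phi(\nu_\pi,t)\,dt ,
\]
with $\mathcal N$ chosen so that $\langle1\rangle=1$. The proof will show that $\mathcal N>0$ for large $q$. By GRH we mean the Riemann hypothesis for $L(s,\pi)$ with $\pi\in\mathcal F_q$. The Ramanujan conjecture is not assumed.

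\begin{theorem}\label{thm1}
Assume GRH. Let $k$ be an integer with $1\le k\le n-1$, and let $-\frac12<h<k+\frac12$ be real. Then, as $q\to\infty$,
\[
\big\langle|Z|^{2k-2h}|Z'|^{2h}\big\rangle\sim2^{-k^2}F(h,k)\,N^{k^2+2h}.
\]
For $h=0$ this holds without GRH.
\end{theorem}

The factor $2^{-k^2}$ is the arithmetic factor $a(k)$ of the family. It comes from the trivial Euler factor at $2$, and every other prime contributes $1$. Theorem \ref{thm1} is deduced from a limit law.

\begin{theorem}\label{thm2}
Assume GRH and let $1\le k\le n-1$. For every real $u$,
\[
\lim_{q\to\infty}N^{-k^2}\Big\langle Z^{2k}\exp\Big(\frac{iuZ'}{NZ}\Big)\Big\rangle=2^{-k^2}\tau_k(|u|).
\]
\end{theorem}

We also obtain, for this family, the discrete moments conjectured by Hughes, Keating and O'Connell \cite{HKO}.

\begin{theorem}\label{thm3}
Assume GRH and let $1\le k\le n-1$. With $\frac12+i\gamma$ running over the nontrivial zeros of $L(s,\pi)$,
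\[
\frac1{\mathcal N}\sum_{\pi\in\mathcal F_q}\sum_\gamma\frac{\Phi(\nu_\pi,\gamma)}{L(1,\pi,\Ad)}\,|L'(\tfrac12+i\gamma,\pi)|^{2k}\sim\frac N{2\pi}\,2^{-k^2}\frac{G(k+2)^2}{G(2k+3)}N^{k^2+2k}.
\]
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item Under GRH, $\exp(iuZ'/NZ)$ is essentially the boundary value of a Dirichlet series bounded in $\Re s>\frac12$. That series has infinite length. In \S\ref{sec3} we prove an exact formula for averaging such a series against the conjugate of a truncated product of $n-1$ $L$-functions.
\item In \S\ref{sec4} we remove the truncation. The part cut off has a Fourier support whose convex hull is both too symmetric and too small to be nonempty.
\item In \S\ref{sec5} we identify the limit with $\tau_k$ and prove uniform integrability over the whole range of $h$.
\end{enumerate}

Several ideas are borrowed. Shifting the contour under the Riemann hypothesis goes back to \cite{CG}. The use of half-plane positivity to find the law of a logarithmic derivative is from Aizenman and Warzel \cite{AW}; for the unweighted Cauchy law of $\zeta$ see \cite{NN}. Tsuzuki \cite{Tsuzuki} averaged products of $n-1$ central values on $\GL(n)$ using Eisenstein series on $\GL(n-1)$. Jana and Nunes \cite{JN} and Yang \cite{Yang} evaluated second moments of $\GL(n)\times\GL(n-1)$ $L$-functions with the smaller form fixed. The vanishing of off-diagonal terms at large level is exploited in \cite{Blomer,Yang}.

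\subsection{Next steps}
We do not prove \eqref{hughes} for $\zeta$ itself, and we do not reach non-integer $k$. The restriction to integers $k\le n-1$ comes from the Rankin--Selberg integral of \S\ref{sec2}. Passing beyond it appears to require the terms of the trace formula that vanish here.

\section{Integral representations}\label{sec2}

Put $m=n-1$. Let $U_n\subset\GL_n$ be the upper unipotent subgroup, $\psi$ its standard generic character, and $\delta_n$ the modular character of the Borel subgroup. Embed $\GL_m$ in $\GL_n$ by $b\mapsto\operatorname{diag}(b,1)$. Implied constants never depend on $q$, $\chi$ or $\pi$.

For $\pi\in\mathcal F_q$ let $\alpha_p\in\C^n$ list the inverse roots of the Euler factor at $p$, padded with zeros. Thus $\alpha_q$ has one zero entry and $\alpha_2=0$. Let $\phi_\pi$ be the newform, with Whittaker function $W_\pi=W_\nu\prod_pW_p$, where $W_p(1)=1$ and $W_\nu$ has Stade's normalisation. We use the following known facts, with suitable Haar measures.

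\begin{proposition}\label{known}
\begin{enumerate}
\item[(a)] \cite{Matringe} For $\lambda\in\Z^m$, $W_p(p^\lambda)=\delta_n^{1/2}(p^\lambda)s_\lambda(\alpha_p)$ if $\lambda$ is a partition, and $W_p(p^\lambda)=0$ otherwise. Here $s_\lambda$ is the Schur polynomial.
\item[(b)] \cite{Stade1} Let $W'_\mu$, $\mu\in\C^m$, be Stade's Whittaker function on $\GL_m(\R)$. For $\Re s$ large, integration over positive diagonal $a\in\GL_m(\R)$ gives
\[
\int W_\nu(a)W'_\mu(a)(\det a)^{s-1/2}\delta_m(a)^{-1}d^\times a=\prod_{j=1}^mL_\infty(s+\mu_j).
\]
\item[(c)] \cite{JS,Stade2} $\|\phi_\pi\|^2=c_q'\,\ell(\nu)L(1,\pi,\Ad)$, where $\ell(\nu)=\prod_{i,j}\Gamma_\R(1+\nu_i-\nu_j)>0$ and $c_q'\asymp1$ is independent of $\pi$. Also $|\alpha_{p,j}|\le p^{1/2}$.
\item[(d)] \cite{Brumley} $L(1,\pi,\Ad)^{-1}\ll(q(1+|\nu|))^C$, and the number of $\pi\in\mathcal F_q$ with $|\nu_\pi|\le T$ is $\ll(q(1+T))^C$.
\end{enumerate}
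\end{proposition}

Write the diagonal elements of $\GL_m$ as $\operatorname{diag}(a_m,\dots,a_1)$, and put $\zeta^*(s)=\Gamma_\R(s)\zeta(s)$. Let $E(b,\mu)$ be the Borel Eisenstein series attached to $\delta_m^{1/2}\prod|a_j|^{\mu_j}$. Unfolding, and using (a), (b), the Casselman--Shalika formula and Cauchy's identity, gives the standard formula \cite{Goldfeld}
\begin{equation}\label{RS}
\int_{\GL_m(\Q)\backslash\GL_m(\A)}\phi_\pi(b)E(b,\mu)|\det b|^{s-1/2}db=\frac{\prod_j\Lambda(s+\mu_j)}{\prod_{i<j}\zeta^*(1+\mu_j-\mu_i)}.
\end{equation}

Fix an integer $0\le k\le m$; the case $k=0$ will evaluate $\mathcal N$. We keep $k$ of the variables near $0$ and move the others far to the right. Fix $A\ge10$, and set $A_j=0$ for $j\le k$ and $A_j=jA$ for $j>k$. For $z\in\C^m$ define
\begin{align*}
P(z)&:=N^{-k^2/2}\prod_{j=1}^m\Lambda(s+A_j+z_j/N),\\
\Delta_N(z)&:=C_AN^{k(k-1)/2}\prod_{i<j}\zeta^*\big(1+A_j-A_i+(z_j-z_i)/N\big)^{-1}.
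\end{align*}
Here $s=\frac12+it$, and the constant $C_A>0$ is chosen so that
\[
\Delta_N(z)\to\Delta(z):=\prod_{i<j\le k}(z_j-z_i).
\]

A \emph{cutoff} is a real $\varphi\in C_c^\infty(\R^k)$ whose transform $\hat\varphi(z)=\int\varphi(x)e^{x\cdot z}dx$ is $O(e^{-|z|^{2/3}})$ in vertical strips. Convolution with Gevrey bump functions shows that cutoffs are dense among real test functions. A cutoff is \emph{interior} if it is supported in
\[
\mathcal O:=(-\infty,1)^k.
\]
We extend $\varphi$ to $\R^m$ by multiplying it by $\prod_{j>k}\varphi_0(x_j)$, where $\varphi_0$ is a fixed cutoff supported in $(-1,1)$ with $\varphi_0(0)=1$. Define
\begin{equation}\label{D}
D(\varphi):=\frac1{(2\pi i)^m}\int_{(i\R)^m}\hat\varphi(z)P(z)\Delta_N(z)\,dz .
\end{equation}

Let $E$ be the pseudo-Eisenstein series attached to $\delta_m^{1/2}\prod a_j^{A_j}\varphi(x)$, where $a_j=e^{-Nx_j}$. By \eqref{RS} and Mellin inversion, $D(\varphi)$ is a constant multiple of $\int\phi_\pi E|\det|^{s-1/2}$. The function $E$ is compactly supported modulo $\GL_m(\Q)$. If $\varphi$ is interior, there is $\delta>0$ such that for $b\in\GL_m(\R)$
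\begin{equation}\label{short}
E(b)\ne0\quad\Longrightarrow\quad|cb|\ge e^{-(1-\delta)N}\ \text{ for all }c\in\Z^m\setminus\{0\}.
\end{equation}
Indeed, no nonzero vector of a lattice is shorter than the least Gram--Schmidt length $a_j$ of a basis.

A pair $(f,\rho)$ is \emph{admissible} if $f\in C_c^\infty(\mathrm{PGL}_n(\R))$ is bi-$\mathrm O(n)$-invariant and $\rho$ is entire of exponential type, with $\rho(t)\ll(1+t^2)^{-1}$ on $\R$. An example of such a $\rho$ is
\[
\rho_0(t)=(t-\sin t)/t^3\asymp(1+t^2)^{-1}.
\]
Let $\hat f(\nu)$ be the spherical transform, and put
\[
\E[X]:=\frac1{c_q}\sum_{\pi\in\mathcal F_q}\frac{\hat f(\nu_\pi)}{\|\phi_\pi\|^2}\int_\R X(\pi,t)\rho(t)\,dt,\qquad R:=2+|\nu|+|t| .
\]
The constant $c_q\gg1$ is defined in \eqref{omega} and does not depend on $(f,\rho)$. We need some crude bounds.

\begin{lemma}\label{crude}
Let $\Re\mu_j\ge-1/(2n^2+2)$, with $\Re\mu$ bounded. Then for $\nu\in\mathcal U$
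\begin{equation}\label{stirling}
\frac{\prod_j|L_\infty(\frac12+it+\mu_j)|^2}{\ell(\nu)\prod_{i<j}|\Gamma_\R(1+\mu_j-\mu_i)|^2}\ll(R+|\mu|)^C,
\end{equation}
with an extra factor $e^{-|t|}$ on the right when $|t|\ge C(1+|\nu|+|\mu|)$. If $\hat f,\rho\ge0$, there is $C$ such that for every $B\ge0$
\begin{align*}
\E[R^B|P(z)|^2]&\ll_Bq^C&&\big(|z_j|\le2N,\ \Re z_j\ge-N/(2n^2+2)\big),\\
\E[R^B|P(z)\Delta_N(z)|^2]&\ll_Bq^C(1+|z|)^{C_B}&&\big(z\in(i\R)^m\big).
\end{align*}
\end{lemma}

The proof is in Appendix \ref{app}. Since $C$ does not depend on $B$, the region $R>q^\varepsilon$ is negligible for every fixed $\varepsilon>0$.

\section{An exact identity}\label{sec3}

\subsection{The kernel and its mirabolic part}
Extend $f$ to a function on $\GL_n(\A)$ that transforms by $\omega^{-1}$ under the centre, as follows.
\begin{itemize}
\item At $p\nmid2q$, take the unit of the spherical Hecke algebra.
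\item At $q$, take the projector onto the vectors that transform by $\omega_q$ under $K_0(q)$. This is the subgroup of $\GL_n(\Z_q)$ with last row congruent to $(0,\dots,0,*)$ modulo $q$.
\item At $2$, take the matrix coefficient that projects onto the newvector of $\pi_2^\chi$.
\end{itemize}
The component at $2$ is supercuspidal, so only cusp forms contribute to the kernel:
\begin{equation}\label{kernel}
\sum_{\gamma\in\mathrm{PGL}_n(\Q)}f(g^{-1}\gamma g')=\sum_{\pi\in\mathcal F_q}\frac{\hat f(\nu_\pi)}{\|\phi_\pi\|^2}\phi_\pi(g)\overline{\phi_\pi(g')}.
\end{equation}
Put $\Omega(g,g')=\int_{U_n(\A)}f(g^{-1}vg')\psi(v)\,dv$.

\begin{lemma}\label{geom}
Let $g\in\GL_m(\A)$ and $b\in\GL_m(\R)$ satisfy $|\det b|\le C_1|\det g|_\A$. There is $C_0$, depending only on $C_1$, on the archimedean $f$ and on the fixed supercuspidal, with the following property. If all nonzero vectors of $\Z^mb$ are longer than $C_0/q$, then
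\[
\sum_{\pi\in\mathcal F_q}\frac{\hat f(\nu_\pi)}{\|\phi_\pi\|^2}W_\pi(g)\overline{\phi_\pi(b)}=\sum_{\gamma\in U_m(\Q)\backslash\GL_m(\Q)}\Omega(g,\gamma b).
\]
\end{lemma}

\begin{proof}
Suppose $f((vg)^{-1}\gamma b)\ne0$ with $v\in U_n(\A)$. Then $(vg)^{-1}\gamma b=z\kappa$, where $z$ is central, $\kappa_q\in K_0(q)$, $\kappa_p\in\GL_n(\Z_p)$ for $p\nmid2q$, and $\kappa_2,\kappa_\infty$ lie in fixed compact sets. After scaling $\gamma$ by a rational number, $z$ is a unit at all finite places. Taking determinants gives $|z_\infty|\ll1$.

The last row of $vg$ is $(0,\dots,0,1)$, so $\gamma b$ and $z\kappa$ have the same last row. Write the last row of $\gamma$ as $(c,d)$ with $c\in\Q^m$. The finite places give $c\in2^{-e}q\Z^m$ for a fixed $e$, and the infinite place gives $|cb|\ll1$. Hence $c=0$ if $C_0$ is large.

Thus only the mirabolic subgroup contributes to \eqref{kernel} at $(vg,b)$. Its rational points form the union of the cosets $U_n(\Q)\gamma$ with $\gamma\in U_m(\Q)\backslash\GL_m(\Q)$. Integrate against $\bar\psi(v)$ over $U_n(\Q)\backslash U_n(\A)$ and unfold.
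\end{proof}

A \emph{formal representation} is a collection $\pi=(\nu,(\alpha_p)_p)$. We give these the following product measure $d\pi$.
\begin{itemize}
\item For $p\nmid2q$, $\alpha_p$ is the spectrum of a Haar-random matrix in $\mathrm U(n)$ with determinant $\omega_p(p)$.
\item $\alpha_q$ is the spectrum of a Haar-random matrix in $\mathrm U(m)$, with a zero appended, and $\alpha_2=0$.
\item $\nu$ is purely imaginary, with measure $d\varpi=c\prod_{i\ne j}|\Gamma_\R(\nu_i-\nu_j)|^{-1}d\nu$.
\end{itemize}
Define $W_\pi$ on $\GL_m(\A)$ by the formulae of \S\ref{sec2}. We claim that for $g,g'\in\GL_m(\A)$
\begin{equation}\label{omega}
\Omega(g,g')=c_q\int\hat f(\nu)W_\pi(g)\overline{W_\pi(g')}\,d\pi,\qquad c_q\gg1 .
\end{equation}
This is a local statement. At odd $p$, the local integral at $(p^\lambda,p^{\lambda'})$ vanishes unless $\lambda=\lambda'$ is a partition. In that case it equals $\delta_n(p^\lambda)$, times the index of $K_0(q)$ if $p=q$. Schur orthogonality gives the same value on the right. At $2$, the unipotent integral of a matrix coefficient is a fixed positive multiple of $W_2(g)\overline{W_2(g')}$ \cite{LM}. At infinity, the Whittaker transform of $\Omega_\infty(g,\cdot)$ is $\hat f(\nu)W_\nu(g)$, and we apply Whittaker--Plancherel inversion \cite{GK,Wallach}.

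\subsection{Twists of unrestricted length}
For $u\ge0$ let
\[
B_u(s):=\exp\Big(-\frac u2-\frac uN\frac{L'}L(s,\pi)\Big).
\]
Let $D^*(s)$ be the entire function equal to $\overline{D(\varphi)}$ on $\Re s=\frac12$. It is given by \eqref{D} with $\Lambda(s+\cdot)$ replaced by $\bar\Lambda(1-s+\cdot)$, where the bar conjugates the parameters of $\pi$. For formal $\pi$ we place the contours far enough to the right that the Euler products converge.

\begin{proposition}\label{exact}
Let $(f,\rho)$ be admissible and let $\varphi$ be an interior cutoff. For $u\ge0$ and $w\in(i\R)^m$ put
\[
\mathcal I(\pi)=\int_{\Re s=3}B_u(s)P(w)D^*(s)\rho(t)\,dt,\qquad s=\tfrac12+it .
\]
If $q\ge q_0(f,\rho,\varphi)$, then for all such $u$ and $w$
\[
\frac1{c_q}\sum_{\pi\in\mathcal F_q}\frac{\hat f(\nu_\pi)}{\|\phi_\pi\|^2}\,\mathcal I(\pi)=\int\hat f(\nu)\,\mathcal I(\pi)\,d\pi .
\]
\end{proposition}

\begin{proof}
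Put $\mu_j=A_j+w_j/N$. Let $y=(\lambda^{(p)})_p$ be a finitely supported family of partitions with at most $m$ rows, and write
\[
|y|=\prod_pp^{|\lambda^{(p)}|},\qquad S_\pi(y)=\prod_ps_{\lambda^{(p)}}(\alpha_p).
\]
The $r$th Dirichlet coefficient of $B_u(s)\prod_jL(s+\mu_j,\pi)$ is a symmetric polynomial in each $\alpha_p$, homogeneous of degree $\operatorname{ord}_p r$. It is therefore a linear combination of the $S_\pi(y)$ with $|y|$ dividing $r$. The coefficients are the same for genuine and formal $\pi$, because the product of the entries of $\alpha_p$ is the same. The Dirichlet series converges absolutely on $\Re s=3$, uniformly in $\pi$. By Lemma \ref{crude} it suffices to prove the identity with $B_uP(w)$ replaced by
\[
r^{-s}S_\pi(y)\prod_jL_\infty(s+\mu_j),\qquad|y|\le r .
\]

The function $\tilde\rho(x)=\int\rho(t)x^{it}dt$ has compact support in $(0,\infty)$. Let $a\in\GL_m(\R)$ be positive diagonal and take $g=(p^{\lambda^{(p)}})_p\,a$, so that $|\det g|_\A=\det a/|y|$. On the support of
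\begin{equation}\label{mult}
W'_\mu(a)\,\delta_m(a)^{-1}\,\overline{E(b)}\;\tilde\rho\Big(\frac{\det a}{r|\det b|}\Big)
\end{equation}
we have $|\det b|\ll\det a/r\le|\det g|_\A$. By \eqref{short}, Lemma \ref{geom} applies there once $q$ is large, \emph{whatever the size of $r$}.

Multiply the identity of Lemma \ref{geom} by \eqref{mult}, and integrate over $a$ and over $b\in\GL_m(\Q)\backslash\GL_m(\A)$; by strong approximation we may take $b$ real. Here $b$ and $\det a$ stay in compact sets. The remaining integral converges absolutely by the rapid decay of Whittaker functions, with bounds polynomial in $\nu$.

On the right, unfold the sum over $\gamma$ and insert \eqref{omega}. On both sides, write $\tilde\rho$ as an integral over $\Re s=3$. By Proposition \ref{known}(b), the $a$-integral gives $\prod_jL_\infty(s+\mu_j)$. The $b$-integral gives the same constant multiple of $D^*(s)$ on both sides, because the unfolded form of \eqref{RS} depends only on $W_\pi$.
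\end{proof}

\subsection{Evaluation of the right-hand side}
Under GRH, $\Re(\Xi'/\Xi)\ge0$ for $\Re s>\frac12$. Also
\[
\frac{\Xi'}\Xi=\frac N2+\frac{L_\infty'}{L_\infty}+\frac{L'}L,\qquad\frac{L_\infty'}{L_\infty}\ll\log R .
\]
So $B_u$ is holomorphic in $\Re s>\frac12$, and $|B_u|\le R^{Cu/N}$ there. We may therefore move $\mathcal I(\pi)$ to the critical line, and the left side of Proposition \ref{exact} becomes $\E[B_uP(w)\overline{D(\varphi)}]$. For $u=0$ this needs no hypothesis. Define
\begin{align*}
a_A&:=2^{-k^2}\prod_{\max(i,j)>k}\zeta_2(1+A_i+A_j),\qquad \zeta_2(s):=(1-2^{-s})\zeta(s),\\
\mathfrak c&:=a_A\iint\hat f(\nu)\rho(t)\prod_{j=1}^m|L_\infty(\tfrac12+A_j+it)|^2\,d\varpi\,dt .
\end{align*}

\begin{lemma}\label{model}
Let $\varphi$ be an interior cutoff, and assume GRH unless $u=0$. For fixed $u\ge0$ and $w\in(i\R)^m$,
\begin{equation}\label{limit}
\E\big[B_uP(w)\overline{D(\varphi)}\big]\to\frac{\mathfrak c\,e^{-u/2}}{(2\pi i)^k}\int_{\Re z_j=c}\hat\varphi(z)\Delta(z)\prod_{j\le k}\frac{e^{u/z_j}}{\prod_{i\le k}(w_i+z_j)}\,dz,
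\end{equation}
where $c=4k+1$. Moreover $\E[B_u|D(\varphi)|^2]\ll e^{-u/4}$ uniformly for $0\le u\le N$.
\end{lemma}

\begin{proof}
On the right of Proposition \ref{exact} we first integrate over the $\alpha_p$. Let $H_p(\alpha)=\sum_\kappa h_\kappa s_\kappa(\alpha)$ be the Euler factor of $e^{u/2}B_u(s)\prod_iL(s+A_i+w_i/N,\pi)$. Put $x_j=p^{-(1-s+A_j+z_j/N)}$. By Cauchy's identity, the Euler factor coming from $D^*$ is $\sum_\lambda s_\lambda(\bar\alpha)s_\lambda(x)$, over partitions with at most $m$ rows. For odd $p$, Schur orthogonality shows that the mean of the product is
\[
H_p(x_1,\dots,x_m,0)+J_p,\qquad J_p=\sum_{l\ge1}\omega_p(p)^l\sum_\lambda h_{\lambda+(l^n)}s_\lambda(x),
\]
with $J_p$ omitted for $p=q$.

Let $\varkappa=(u/N)\log p$, and suppose $\Re s\ge\frac12$ and $|x_j|\le p^{-1/2}$. With $x$ held fixed, $J_p$ is a power series in $p^{-s}$ and $\varkappa$. It is divisible by $p^{-ns}$. It is also divisible by $\varkappa$, because a product of $m$ Euler factors involves only partitions with at most $m$ rows. It is bounded when $|p^{-s}|\le0.9$ and $\varkappa p^{-s}$ is bounded. Schwarz's lemma and $n\ge3$ give, for $u\le N$,
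\[
J_p\ll\varkappa(1+\varkappa)^np^{-n/2}\ll(u/N)p^{-5/4}.
\]
The terms $H_p(x,0)$ are bounded away from zero. Hence the mean over all finite places is
\[
\Big(1+O\Big(\frac uN\Big)\Big)\,e^{-u/2}\prod_{i,j\le m}\zeta_2\Big(1+A_i+A_j+\frac{w_i+z_j}N\Big)\exp\Big(-\frac uN\sum_{j\le m}\frac{\zeta_2'}{\zeta_2}\Big(1+A_j+\frac{z_j}N\Big)\Big).
\]

This function is holomorphic for $\Re s\ge\frac12$ and $\Re z_j/N>\Re s-\frac12$. So we may move the contours to $\Re s=\frac12$ and $\Re z_j=c$. There the product of zeta values is $O(N^{k^2})$, and the last exponential is $O(e^{ku/c})$. The density of $\varpi$ is $\ll R^C/\ell(\nu)$, and $1/\zeta(1+iy)\ll|y|$. So by \eqref{stirling} the remaining factors grow at most polynomially in $z$ and are integrable in $\nu$ and $t$. Dominated convergence gives \eqref{limit}, the variables $z_j$ with $j>k$ contributing $\varphi_0(0)=1$.

The same estimates show that $\Delta_N(w)\E[B_uP(w)\overline{D(\varphi)}]\ll e^{-u/4}(1+|w|)^C$ for $u\le N$. Integration against $\hat\varphi(w)$ gives the second claim.
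\end{proof}

\section{Scaling limit as $q\to\infty$}\label{sec4}

This section does not use GRH. Suppose that $\hat f\ge0$ on $\mathcal U$ and $\rho=\rho_0$. Then $\E$ defines an inner product $(\cdot,\cdot)$ and a norm $\|\cdot\|$. For $w\in\C^k$ we write $P(w)$ for $P(w,0,\dots,0)$, and we put
\[
e_w(x):=\det[e^{-w_ix_j}]_{i,j\le k}\big/\Delta(w),
\]
which is entire in $w$. By Cauchy's determinant formula, \eqref{limit} with $u=0$ says that
\begin{equation}\label{pair}
(P(w),D(\varphi))\to\mathfrak c\int_{[0,1]^k}e_w\,\varphi\,dx .
\end{equation}

\begin{proposition}\label{approx}
The norm $\|P(w)\|$ is bounded for $w$ in compact subsets of $\C^k$, and $\|P(z)\Delta_N(z)\|\ll\exp(C|z|^{1/2})$ for $z\in(i\R)^m$. For every antisymmetric interior cutoff $\varphi$,
\[
\Big\|P(0)-\frac{D(\varphi)}{k!}\Big\|^2\to\frac{\mathfrak c}{k!}\int_{[0,1]^k}|e_0-\varphi|^2dx .
\]
\end{proposition}

\begin{proof}
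Let $M=\max(1,\|P(0)\|)$. We do not yet know that $M$ is bounded.

\emph{Step 1: bounds relative to $M$.} Let $z^{(\sigma)}=(N\sigma,\dots,N\sigma)\in\C^m$. We have $\rho_0(t)\asymp|\sigma+2+it|^{-2}$ for $0\le\sigma\le1$. The three lines theorem for Hilbert-valued functions and Lemma \ref{crude} therefore give
\begin{equation}\label{three}
\|P(z^{(\sigma)})\|\ll M^{1-\sigma}q^{C\sigma}\ll Me^{CN\sigma}\qquad(0\le\sigma\le1).
\end{equation}
The factors $|\Lambda(s+A_j)|$ with $j>k$ lose at most a constant when $s$ moves a bounded distance to the right. When $t$ is shifted by $\tau$, these factors and $\rho_0$ change by at most $O(e^{C|\tau|})$. For $j\le k$, the functional equation reflects $z_j$ into $\Re z_j\ge0$ at the cost of $e^{|\Re z_j|}$. H\"older's inequality in the first $k$ factors, a translation in $t$, and \eqref{three} now give
\begin{equation}\label{type}
\|P(z)\|\ll M\exp\big(C|\Re z|+C|z|/N\big)
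\end{equation}
whenever $|\Re z_j|\le N$ for $j\le k$ and $\Re z_j=0$ for $j>k$.

On $(i\R)^m$ we have $\Delta_N(z)\ll(1+|z|)^Ce^{C|z|/N}$. Use \eqref{type} for $|z|\le N^2$ and Lemma \ref{crude} for $|z|>N^2$. This yields
\begin{equation}\label{tail}
\|P(z)\Delta_N(z)\|\ll M\exp(C|z|^{1/2})\qquad(z\in(i\R)^m).
\end{equation}
For bounded $z\in(i\R)^m$ we have $P(z)=P(z_1,\dots,z_k)(1+O(\varepsilon))$ when $R\le q^\varepsilon$ and $q$ is large. By Lemma \ref{crude},
\begin{equation}\label{spect}
\|P(z)-P(z_1,\dots,z_k)\|=o(M).
\end{equation}

\emph{Step 2: a limiting object.} By \eqref{type}, the kernels $M^{-2}(P(w),P(w'))$ on $\C^k\times\C^k$ form a normal family. Pass to a subsequence along which they converge and along which $M^{-1}$ converges. Put $\kappa=\mathfrak c\lim M^{-2}$. The limiting kernel is positive definite, so it equals $(Q(w),Q(w'))$ for a symmetric entire function $Q$ with values in a Hilbert space. We have $\|Q(w)\|\ll e^{C|\Re w|}$. The functional equation gives $|\Xi(s)|=|\Xi(1-\bar s)|$, and hence:
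\begin{equation}\label{refl}
e^{\Re(w_1+\dots+w_k)/2}\|Q(w)\|\ \text{ is unchanged by each reflection }w_j\mapsto-\bar w_j .
\end{equation}

By the Paley--Wiener--Schwartz theorem, $\Delta(w)Q(w)=\mathsf U(e^{-w\cdot x})$ for an antisymmetric Hilbert-valued distribution $\mathsf U$ of compact support. By \eqref{D}, \eqref{tail} and \eqref{spect}, all inner products among the vectors $P(w)/M$ and $D(\varphi)/M$ converge to those among the vectors $Q(w)$ and $\mathsf U(\varphi)$. So \eqref{pair}, density and analytic continuation give
\begin{equation}\label{pair2}
(Q(w),\mathsf U(\varphi))=\kappa\int_{[0,1]^k}e_w\bar\varphi\,dx\qquad(w\in\C^k,\ \varphi\in C_c^\infty(\mathcal O)).
\end{equation}

For antisymmetric $\varphi\in C_c^\infty(\mathcal O)$ put $\mathsf J\varphi=\mathsf U(\varphi)/k!$. Integrating \eqref{pair2} against $\hat\varphi'(w)\Delta(w)$ shows that
\[
(\mathsf J\varphi',\mathsf J\varphi)=\frac\kappa{k!}\int_{[0,1]^k}\varphi'\bar\varphi\,dx .
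\]
Thus $\mathsf J$ extends to the antisymmetric part of $L^2([0,1]^k)$. By \eqref{pair2}, the orthogonal projection of $Q(w)$ onto the range of $\mathsf J$ is $Q_0(w):=\mathsf Je_w$. Put $Q_1=Q-Q_0$. We will show that $Q_1=0$.

\emph{Step 3: the remainder vanishes.} If $k=0$ then $Q=\mathsf U(1)$ and there is nothing to prove, so let $k\ge1$. Andr\'eief's identity gives
\[
\|Q_0(w)\|^2=\frac\kappa{|\Delta(w)|^2}\det\Big[\frac{1-e^{-w_i-\bar w_j}}{w_i+\bar w_j}\Big]_{i,j\le k}.
\]
By the classical formula for CUE averages \cite{BG}, this is $\kappa$ times the limit, as the matrix size $N'\to\infty$, of
\[
(N')^{-k^2}\int\prod_j|\det(I-e^{-w_j/N'}U)|^2dU .
\]
For unitary $U$ we have $|\det(I-xU)|=|x|^{N'}|\det(I-\bar x^{-1}U)|$. So $Q_0$ satisfies \eqref{refl}. Since $\|Q_1\|^2=\|Q\|^2-\|Q_0\|^2$, so does $Q_1$.

Write $Q_1(w)=\mathsf T(e^{-w\cdot x})$, where $\mathsf T$ is a compactly supported distribution, and let $K$ be the convex hull of its support. By the Paley--Wiener--Schwartz theorem, $K$ is determined by the growth of $\|Q_1(w)\|$. Therefore \eqref{refl} implies that $K$ is invariant under each reflection $x_j\mapsto1-x_j$.

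On the other hand, $\Delta Q_1$ is the transform of $\Delta(\partial)\mathsf T$, and this distribution vanishes on $\mathcal O$. Indeed, $\Delta Q_0$ is the transform of $\varphi\mapsto\mathsf J\big(\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,\varphi\circ\sigma\big)$, which agrees with $\mathsf U$ on $\mathcal O$. A nonzero differential operator with constant coefficients preserves the convex hull of a compact support \cite[\S7.3]{Hormander}. So every extreme point of $K$ lies in the support of $\Delta(\partial)\mathsf T$, and hence outside $\mathcal O$.

If $K$ were nonempty, we could reflect one of its extreme points to an extreme point with all $x_j\le\frac12$. That point lies in $\mathcal O$, a contradiction. Hence $Q_1=0$.

\emph{Step 4: conclusion.} If $M\to\infty$ along the subsequence, then $\|Q(0)\|=1$ and $\kappa=0$. This contradicts $Q=Q_0$. So $M$ is bounded, and the first two claims follow from \eqref{type} and \eqref{tail}. The last follows from $Q(0)-\mathsf U(\varphi)/k!=\mathsf J(e_0-\varphi)$, since the resulting limit does not depend on the subsequence.
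\end{proof}

\section{Calculating the moments}\label{sec5}

Put $Y=Z'/(NZ)$. The definition of $Z$ gives, on the critical line,
\begin{equation}\label{BY}
B_u=\exp(iuY+u\beta/N),\qquad\beta=\Re\frac{L_\infty'}{L_\infty}(\tfrac12+it)\ll\log R .
\end{equation}

\subsection{The characteristic function: proof of Theorem \ref{thm2}}
Conjugation reduces the theorem to $u\ge0$. The function
\[
r_i(x)=\sum_{j\ge0}\frac{u^jx^{i+j}}{j!\,(i+j)!}
\]
has Laplace transform $z^{-i-1}e^{u/z}$, and $r_i(1)=u^{-i/2}I_i(2\sqrt u)$. Put $\epsilon=(-1)^{k(k-1)/2}$. At $w=0$ the right side of \eqref{limit} equals $\mathfrak c\,e^{-u/2}\int_{[0,1]^k}\varphi\,e^{(u)}dx$, where
\[
e^{(u)}(x)=\epsilon\det[r_{i-1}(x_j)].\qquad\text{Also}\qquad e_0(x)=\epsilon\det\big[x_j^{i-1}/(i-1)!\big].
\]
Row operations replace $x_j$ by $x_j-1$ in the last determinant. Moreover $\int_0^1r_i(x)(1-x)^jdx=j!\,r_{i+j+1}(1)$. Andr\'eief's identity therefore gives
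\begin{equation}\label{bessel}
\frac{e^{-u/2}}{k!}\int_{[0,1]^k}e_0\,e^{(u)}dx=\epsilon\,e^{-u/2}\det[r_{i+j+1}(1)]_{i,j=0}^{k-1}=\tau_k(u).
\end{equation}

Choose $f_0$ with $\hat f_0\ge0$ on $\mathcal U$ and $\hat f_0>0$ on the support of $\Phi$, and let $\E$ refer to $(f_0,\rho_0)$. Let $\Theta(\nu,t)=\hat f_1(\nu)\rho_1(t)$, with $(f_1,\rho_1)$ admissible. By \eqref{BY}, Lemma \ref{crude} and Proposition \ref{approx}, we have $\|(B_u-e^{iuY})P(0)\|\to0$. By the same proposition, we may replace $\overline{P(0)}$ by $\overline{D(\varphi)}/k!$ with arbitrarily small error, by taking $\varphi$ close to $e_0$ in $L^2([0,1]^k)$. Lemma \ref{model}, applied to the pair $(f_0*f_1,\rho_0\rho_1)$, and \eqref{bessel} then give
\begin{equation}\label{weak}
\E\big[\Theta\,|P(0)|^2e^{iuY}\big]\to\tau_k(u)\,a_A\iint\Theta\,\hat f_0\,\rho_0\prod_{j=1}^m|L_\infty(\tfrac12+A_j+it)|^2\,d\varpi\,dt .
\end{equation}

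These functions $\Theta$ span a dense subspace of $C_0(\mathcal U\times\R)$, by the Stone--Weierstrass theorem. Since $\|P(0)\|$ is bounded, \eqref{weak} holds for every $\Theta\in C_0(\mathcal U\times\R)$. Take
\[
\Theta=\Phi\,\ell(\nu)\Big/\Big(\hat f_0\,\rho_0\prod_j|L_\infty(\tfrac12+A_j+it)|^2\Big)
\]
and use Proposition \ref{known}(c). The factors $|L(\frac12+A_j+it,\pi)|^2$ with $j>k$ are $1+O(2^{-A})$ uniformly, and $a_A\to2^{-k^2}$ as $A\to\infty$. Letting $A\to\infty$ after $q\to\infty$, we obtain
\[
\frac{\mathcal N}{c_qc_q'}\,N^{-k^2}\big\langle Z^{2k}e^{iuY}\big\rangle\to2^{-k^2}\tau_k(u)\iint\Phi\,\ell(\nu)\,d\varpi\,dt .
\]
The integral is positive. Dividing by the case $k=u=0$ proves Theorem \ref{thm2}. Taking $u=0$ proves Theorem \ref{thm1} for $h=0$, without GRH.

From now on we assume GRH and $k\ge1$. By Theorem \ref{thm2}, $Y$ converges in law to $Y_k$ under the weight $Z^{2k}$. Theorem \ref{thm1} will follow by uniform integrability once we prove
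\begin{equation}\label{UI}
\big\langle Z^{2k}|Y|^\theta\big\rangle\ll_\theta N^{k^2}\qquad(-1<\theta<2k+1).
\end{equation}

\subsection{Positive exponents}
Let $(\nu,t)$ lie in a compact neighbourhood $\mathcal K$ of the support of $\Phi$, and take $\hat f>0$ on $\mathcal K$. Put
\[
\mathcal Z(x)=Z(t+x/N),\qquad y=-\mathcal Z'/\mathcal Z,\qquad y_\Xi(x)=-\frac d{dx}\log\Xi\big(\tfrac12+it+ix/N\big).
\]
Let $x_\gamma=N(\gamma-t)$ be the rescaled zeros. Then
\[
\frac{\Im y_\Xi(x+iv)}v=\sum_\gamma\frac1{(x-x_\gamma)^2+v^2}
\]
decreases in $v>0$. At $v=2N$ the Dirichlet series for $L'/L$ shows that it is $\gg1/N$. For $|x+iv|\le20$, the difference $y-y_\Xi$ is $O(1/N)$ and has imaginary part $O(v/N^2)$. Hence, for large $q$,
\begin{equation}\label{herg}
\Im y(x+iv)\gg v/N\qquad(v>0,\ |x+iv|\le20).
\end{equation}

This has three consequences in the half-disc. First, $|\mathcal Z(x+iv)|$ increases with $v$. Second, for $|\theta|<1$ the function $\Re(-iy)^\theta$ is positive, harmonic and comparable to $|y|^\theta$. This gives Kolmogorov's inequality
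\begin{equation}\label{kolm}
\int_0^1|y(x)|^\theta dx\ll_\theta|y(x_0+i)|^\theta\qquad(|x_0|\le2).
\end{equation}
Third, the Schwarz--Pick lemma gives $|y(x+iv)|\ll|y(x_0+i)|/v$ for $|x|,|x_0|\le2$ and $0<v\le1$.

By the first consequence, $|\mathcal Z|$ attains its maximum on $[-2,2]\times[-1,1]$ at a point $x_0+i$. Each derivative of $\mathcal Z$ is then $O(|\mathcal Z(x_0+i)|)$ on $[-1,1]$. Let $\mathcal M=\max_{|x|\le4}|\mathcal Z(x)|$. Cauchy's estimate gives
\begin{equation}\label{loc}
|\mathcal Z(x_0+i)|^{2k}|y(x_0+i)|^\theta\ll\mathcal M^{2k}\qquad(0\le\theta\le2).
\end{equation}
By \eqref{kolm} and \eqref{loc}, for $0\le\theta<1$,
\[
\int_0^1\mathcal Z^{2k}|y|^{2k+\theta}dx=\int_0^1(\mathcal Z')^{2k}|y|^\theta dx\ll\mathcal M^{2k}.
\]
Subharmonicity and Proposition \ref{approx} give $\E[\one_{\mathcal K}\mathcal M^{2k}]\ll N^{k^2}$. Averaging over $t$ proves \eqref{UI} for exponents in $[2k,2k+1)$. H\"older's inequality extends it to $[0,2k+1)$.

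\subsection{Negative exponents}
Let $-1<\theta<0$ and fix $0<\varepsilon<1+\theta$. We use the pair $(f,\rho_0^2)$. Choose an interior cutoff $\varphi$ with $(\Delta(-\partial)\varphi)(\frac12,\dots,\frac12)=1$, and write $D=D(\varphi)$. We first show that
\begin{equation}\label{small}
\E\big[\one_{\mathcal K}|D|^2\,\one(|Y|\le1/T)\big]\ll1/T\qquad(1\le T\le N^{1-\varepsilon}).
\end{equation}
By \eqref{BY},
\[
\Re\int_0^T\Big(1-\frac uT\Big)e^{-u/T}B_u\,du=T\,\mathsf F\Big(1-\frac{T\beta}N-iTY\Big),
\]
where $\mathsf F(\zeta)=\Re\int_0^1(1-u)e^{-u\zeta}du$. This is the harmonic extension of the Fej\'er kernel, so it is positive for $\Re\zeta>0$. By Lemma \ref{model}, the mean of the left side against $|D|^2$ is $O(1)$.

Where $|\beta|\le N/(2T)$, the right side is positive, and it is $\gg T$ if also $|Y|\le1/T$. Elsewhere $R\ge\exp(cN^\varepsilon)$, and the left side is $O(R/N)$. Finally $\E[R|D|^2]\ll1$, by Proposition \ref{approx} applied with $\rho_0$ and $(n+1-\sum\nu_j^2)\hat f$. This proves \eqref{small}.

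Now suppose that $\eta\le|y(i)|\le2\eta$ with $\eta$ small. By \eqref{herg}, only $\eta\gg1/N$ can occur. Then
\[
\sum_\gamma\frac1{1+x_\gamma^2}=\Im y_\Xi(i)\ll\eta,
\]
so all zeros satisfy $|x_\gamma|\gg\eta^{-1/2}$. It follows that $y_\Xi'(x)\ll\eta$ and $y_\Xi(x)\ll\eta(1+|x|)$ for $|x|\le\eta^{-1/4}$. In particular $|Y|\ll\eta$, and $|\mathcal Z(x)|\asymp|Z(t)|$ on $[0,1]$. For imaginary $z$ with $|z|\le\eta^{-1/4}$ we also get
\[
P(z)=P(0)\,e^{-(z_1+\dots+z_k)/2}\big(1+O(\eta^{1/2})\big).
\]
Insert this in \eqref{D}. By the choice of $\varphi$,
\[
D=P(0)\big(1+O(\eta^{1/2})\big)+O\Big(\int_{|z|>\eta^{-1/4}}|\hat\varphi\,P\Delta_N|\,|dz|\Big).
\]
The last integral has norm $O(\eta)$, by Proposition \ref{approx}. Together with \eqref{small}, this gives
\[
\E\big[\one_{\mathcal K}|P(0)|^2\,\one(\eta\le|y(i)|\le2\eta)\big]\ll\max(\eta,N^{\varepsilon-1})\ll\eta^{1-\varepsilon}.
\]

Apply \eqref{kolm} with $x_0=0$, and sum over dyadic $\eta$ below a small constant. The complementary range is controlled by $\mathcal M^{2k}$. We obtain
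\[
\E\Big[\one_{\mathcal K}\int_0^1\mathcal Z^{2k}|y|^\theta dx\Big]\ll N^{k^2}\Big(1+\sum_\eta\eta^{1-\varepsilon+\theta}\Big)\ll N^{k^2}.
\]
This proves \eqref{UI} and completes the proof of Theorem \ref{thm1}.

\subsection{Moments at the zeros: proof of Theorem \ref{thm3}}
For $0<\varepsilon\le1$ put $y_\varepsilon=y/(1-i\varepsilon y)$. In the upper half-disc $|y_\varepsilon-y|\le\varepsilon|y|^2$. On the real line, $\Im y_\varepsilon=\varepsilon y^2/(1+\varepsilon^2y^2)$, while the boundary measure of $\Im y$ is $\pi\sum_\gamma\delta_{x_\gamma}$.

Fix a smooth $b\ge0$, supported in $(-1,1)$, with $\int b=1$. Pair $\Im(y_\varepsilon-y)$ with $b\,(\mathcal Z')^{2k}$, and apply Stokes's formula to an almost analytic extension of order two. The result is
\[
\ll|\mathcal Z(x_0+i)|^{2k}\int_0^1\!\!\int_{-1}^1v^2\,\varepsilon\,|y(x+iv)|^2dx\,dv\ll\varepsilon\mathcal M^{2k},
\]
by the Schwarz--Pick bound and \eqref{loc}. Thus
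\begin{equation}\label{clark}
\sum_\gamma b(x_\gamma)\mathcal Z'(x_\gamma)^{2k}=\frac\varepsilon\pi\int b\,\mathcal Z^{2k}\frac{y^{2k+2}}{1+\varepsilon^2y^2}\,dx+O(\varepsilon\mathcal M^{2k}).
\end{equation}

Average \eqref{clark} over $\pi$ and $t$. Both sides are $O_\varepsilon(\mathcal M^{2k})$, so the variation of $\Phi$ over intervals of length $1/N$ is negligible. Let $\mathcal S$ be the left side of Theorem \ref{thm3}. Theorem \ref{thm2} and \eqref{UI} give
\[
\frac{2^{k^2}\mathcal S}{N^{k^2+2k+1}}=\tau_k(0)\,\frac\varepsilon\pi\,\mathbf E\frac{Y_k^{2k+2}}{1+\varepsilon^2Y_k^2}+O(\varepsilon)+o(1).
\]

Formula \eqref{clark} also holds for $\mathcal Z(x)=V_U(x/N)$, and the CUE mean of $\mathcal M^{2k}$ is $O(N^{k^2})$. By the previous result quoted in \S1, the same right-hand side therefore evaluates
\[
\frac1{2\pi N^{k^2+2k+1}}\int\sum_{j=1}^N|V_U'(\theta_j)|^{2k}\,dU,
\]
where the $\theta_j$ are the eigenangles. By \cite{HKO}, this tends to $G(k+2)^2/(2\pi G(2k+3))$. Letting $\varepsilon\to0$ proves Theorem \ref{thm3}.

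\appendix
\section{Proof of Lemma \ref{crude}}\label{app}

The arguments of the gamma factors in the numerator of \eqref{stirling} have real parts bounded below by a positive constant. Put $x_i=-t-\Im\mu_i$ for $i\le m$, and $y_j=\Im\nu_j$ for $j\le n$. By Stirling's formula, the left side of \eqref{stirling} is $\ll(R+|\mu|)^Ce^{-\pi\Sigma/2}$, where
\[
\Sigma=\sum_{i,j}|x_i-y_j|-\sum_{i<j}|x_i-x_j|-\sum_{i<j}|y_i-y_j| .
\]
Let $d(r)=\#\{i:x_i>r\}-\#\{j:y_j>r\}$. Write each distance as the measure of the set of $r$ separating the two points. Since $n=m+1$, we find
\[
\Sigma=\int_\R d(r)\big(d(r)+1\big)\,dr\ge0 .
\]
Clearly $\Sigma\ge|t|$ when $|t|\ge C(1+|\nu|+|\mu|)$. This proves \eqref{stirling}.

For the two mean values, combine \eqref{stirling} with Proposition \ref{known}(c) and (d), the convexity bound $L(\frac12+it+\mu_j,\pi)\ll(q(R+|\mu|))^C$, and $1/\zeta(1+iy)\ll|y|$. The powers of $q$ that arise do not depend on $B$. The factor $R^B$ is absorbed by the rapid decay of $\hat f(\nu)$ and by the exponential decay in $t$. \qed

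\begin{thebibliography}{99}

\bibitem{AW} M. Aizenman and S. Warzel, On the ubiquity of the Cauchy distribution in spectral problems, arXiv:1312.7769.

\bibitem{ABGS} T. Assiotis, B. Bedert, M.A. Gunes and A. Soor, On a distinguished family of random variables and Painlev\'e equations, arXiv:2009.04760.

\bibitem{AKW} T. Assiotis, J.P. Keating and J. Warren, On the joint moments of the characteristic polynomials of random unitary matrices, {\it Int. Math. Res. Not.} (2022).

\bibitem{BBB} E. Basor, P. Bleher, R. Buckingham, T. Grava, A. Its, E. Its and J.P. Keating, A representation of joint moments of CUE characteristic polynomials in terms of Painlev\'e functions, {\it Nonlinearity} {\bf 32} (2019).

\bibitem{Blomer} V. Blomer, Density theorems for $\GL(n)$, {\it Invent. Math.} {\bf 232} (2023).

\bibitem{BW} T. Bothner and F. Wei, Joint moments of characteristic polynomials in the circular Jacobi ensemble and Painlev\'e equations, arXiv:2608.24423.

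\bibitem{Brumley} F. Brumley, Effective multiplicity one on $\GL_N$ and narrow zero-free regions for Rankin--Selberg $L$-functions, {\it Amer. J. Math.} {\bf 128} (2006).

\bibitem{BG} D. Bump and A. Gamburd, On the averages of characteristic polynomials from classical groups, {\it Comm. Math. Phys.} {\bf 265} (2006).

\bibitem{Conrey} J.B. Conrey, The fourth moment of derivatives of the Riemann zeta-function, {\it Quart. J. Math.} {\bf 39} (1988).

\bibitem{CG} J.B. Conrey and A. Ghosh, A mean value theorem for the Riemann zeta-function at its relative extrema on the critical line, {\it J. London Math. Soc.} {\bf 32} (1985).

\bibitem{CRS} J.B. Conrey, M.O. Rubinstein and N.C. Snaith, Moments of the derivative of characteristic polynomials with an application to the Riemann zeta function, {\it Comm. Math. Phys.} {\bf 267} (2006).

\bibitem{FW} P.J. Forrester and N.S. Witte, Boundary conditions associated with the Painlev\'e III$'$ and V evaluations of some random matrix averages, {\it J. Phys. A} {\bf 39} (2006).

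\bibitem{Goldfeld} D. Goldfeld, {\it Automorphic Forms and $L$-Functions for the Group $\GL(n,\R)$}, Cambridge University Press, 2006.

\bibitem{GK} D. Goldfeld and A. Kontorovich, On the determination of the Plancherel measure for Lebedev--Whittaker transforms on $\GL(n)$, {\it Acta Arith.} {\bf 155} (2012).

\bibitem{Hormander} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Hughes} C.P. Hughes, {\it On the characteristic polynomial of a random unitary matrix and the Riemann zeta function}, Ph.D. thesis, University of Bristol, 2001.

\bibitem{HKO} C.P. Hughes, J.P. Keating and N. O'Connell, Random matrix theory and the derivative of the Riemann zeta function, {\it Proc. R. Soc. Lond. A} {\bf 456} (2000).

\bibitem{JS} H. Jacquet and J.A. Shalika, On Euler products and the classification of automorphic representations I, {\it Amer. J. Math.} {\bf 103} (1981).

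\bibitem{JN} S. Jana and R. Nunes, Moments of $L$-functions via a relative trace formula, arXiv:2309.06461.

\bibitem{KS} J.P. Keating and N.C. Snaith, Random matrix theory and $\zeta(1/2+it)$, {\it Comm. Math. Phys.} {\bf 214} (2000).

\bibitem{LM} E. Lapid and Z. Mao, A conjecture on Whittaker--Fourier coefficients of cusp forms, {\it J. Number Theory} {\bf 146} (2015).

\bibitem{LRS} W. Luo, Z. Rudnick and P. Sarnak, On the generalized Ramanujan conjecture for $\GL(n)$, {\it Proc. Sympos. Pure Math.} {\bf 66}, Part 2 (1999).

\bibitem{Matringe} N. Matringe, Essential Whittaker functions for $\GL(n)$, {\it Doc. Math.} {\bf 18} (2013).

\bibitem{NN} J. Najnudel and A. Nikeghbali, Cauchy laws for zeta logarithmic derivatives and stationary Stieltjes transforms, arXiv:2609.15862.

\bibitem{NW} J. Najnudel and F. Wei, Joint complex moments of the Riemann zeta function and its derivative, arXiv:2611.21551.

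\bibitem{Snape} G. Snape, A combinatorial approach to the CUE joint moment problem, arXiv:2610.00599.

\bibitem{Stade1} E. Stade, Mellin transforms of $\GL(n,\R)$ Whittaker functions, {\it Amer. J. Math.} {\bf 123} (2001).

\bibitem{Stade2} E. Stade, Archimedean $L$-factors on $\GL(n)\times\GL(n)$ and generalized Barnes integrals, {\it Israel J. Math.} {\bf 127} (2002).

\bibitem{Tsuzuki} M. Tsuzuki, Hecke--Maass cusp forms on $\mathrm{PGL}_n$ of large levels with non-vanishing $L$-values, arXiv:2103.07835.

\bibitem{Wallach} N.R. Wallach, {\it Real Reductive Groups II}, Academic Press, 1992.

\bibitem{Yang} L. Yang, Relative trace formula and $L$-functions for $\GL(n+1)\times\GL(n)$, arXiv:2303.02225.

\end{thebibliography}
\end{document}
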